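\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Var}{\operatorname{Var}}

\title{On weakly expanding circle coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lomonaco, Petersen and
Shen that a $C^{1+\BV}$ circle covering with weakly expanding periodic orbits
becomes metrically expanding after a change of coordinate as regular as the map.
The proof does not use the absence of wandering intervals, and the expanding
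metric is given by an explicit formula.
\end{abstract}

\section{Introduction}

This paper is about passing from expansion near the periodic orbits of a circle
covering to expansion everywhere. Lomonaco, Petersen and Shen \cite{LPS} proved
that a change of coordinate achieves this, even in the presence of parabolic
orbits. They assume that $h$ has degree $d\ge2$, that $Dh$ is positive,
continuous and of bounded variation, and that $Dh^s>1$ on a punctured
neighborhood of each point of period $s$. In the new coordinate the derivative
exceeds $1$ off a finite set of parabolic points. For $C^2$ maps without
parabolic orbits the result goes back to Ma\~n\'e \cite{M}, and Homburg \cite{H}
proved Ma\~n\'e's theorem for interval maps under a bounded variation
hypothesis. The real analytic case is the one used in \cite{LPS} to describe the
external maps of parabolic-like maps.

The only proof of the full theorem known to us is the original one. Like
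Homburg's argument, it relies on the absence of wandering intervals \cite{MMS}.
The proof below uses only calculus and the additivity of Lebesgue measure.
It is simpler in three places.

\begin{itemize}
\item The theorem on wandering intervals is not needed. In its place we use that
the sets of points which first enter a given arc at times $1,2,\dots$ are
disjoint, so that their measures tend to zero.

\item A product over the gaps of a periodic orbit shows that an orbit with small
gaps has a large multiplier (Lemma~\ref{gap}). This replaces the study of return
maps to nested intervals around a periodic point in \cite[Lemma~3.4]{LPS}.

\item One expansion estimate, Proposition~\ref{expansion}(b), replaces the four
estimates of \cite[Proposition~3.3]{LPS}. From it we obtain the metric by the
formula \eqref{rho}, without the Fourier approximation and the correcting
diffeomorphism of \cite[Lemmas~3.2 and~3.3]{LPS}.
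\end{itemize}

Several ideas are taken from earlier work. The plan of proving first that long
periodic orbits have large multipliers, and then comparing each branch of a
return map with its fixed point, is that of \cite{H} and \cite{LPS}. From
\cite{LPS} we also take the reduction to Theorem~\ref{metric}, and the idea that
the density of the metric should have local minima at the parabolic points and
be small at their first few preimages. The distortion estimate is Denjoy's
\cite{D}.

\section{Setting and statement of the result}

Let $\TT=\R/\Z$, and write $|E|$ for the Lebesgue measure of $E\subset\TT$.
For $d\ge2$, let $\F_d^{1+\BV}$ be the set of degree $d$ coverings
$h:\TT\to\TT$ whose derivative $Dh$ is positive, continuous and of bounded
variation. Periods are always minimal periods. The \emph{multiplier} of a point
$p$ of period $s$ is $\lambda(p)=Dh^s(p)$, and $\Par(h)$ is the set of
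\emph{parabolic} points, those with $\lambda(p)=1$.

As in \cite{LPS}, a map $h\in\F_d^{1+\BV}$ belongs to $\T_d^*$ if each periodic
point $p$, of period $s$, has a neighborhood $U_p$ such that
\begin{equation}\label{weak}
Dh^s>1\quad\text{on } U_p\setminus\{p\}.
\end{equation}
Then $\lambda(p)\ge1$ by continuity. By the chain rule, \eqref{weak} also holds
for any given multiple of $s$, on a smaller neighborhood. Hence
$h^k\in\T_{d^k}^*$ and $\Par(h^k)=\Par(h)$ for every $k\ge1$.

The class $\M_d^{1+\BV}$ of \emph{metrically expanding} maps consists of the
$h\in\F_d^{1+\BV}$ with $Dh>1$ on $\TT\setminus\Par(h)$. We prove the following,
which is \cite[Theorem~2.1]{LPS}.

\begin{theorem}\label{main}
Let $h\in\T_d^*$. Then $\Par(h)$ is finite, and there is a $C^{1+\BV}$
diffeomorphism $\phi$ of $\TT$ such that
$\phi\circ h\circ\phi^{-1}\in\M_d^{1+\BV}$.

If $h$ is of class $C^{r+\epsilon}$, where $r=2,3,\dots,\infty$ and
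$0<\epsilon\le1$, or of class $C^\omega$, then $\phi$ can be chosen in the same
class.
\end{theorem}

\section{Weakly expanding coverings of the circle}

We first reduce the problem to finding a metric which some iterate expands.

\begin{theorem}\label{metric}
Let $h\in\T_d^*$. Then $\Par(h)$ is finite, and there are $N\ge1$ and a real
analytic function $\rho:\TT\to(0,\infty)$ such that
\begin{equation}\label{goal}
\rho(h^N(x))\,Dh^N(x)>\rho(x)\qquad\text{for all }x\in\TT\setminus\Par(h).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{metric}]
This is the standard averaging of a metric, as in \cite[Corollary~3.2]{LPS}.
Put $\rho_*=\sum_{j=0}^{N-1}(\rho\circ h^j)\,Dh^j$. Telescoping gives
\[
(\rho_*\circ h)\,Dh-\rho_*=(\rho\circ h^N)\,Dh^N-\rho>0
\quad\text{on }\TT\setminus\Par(h).
\]
Let $\phi$ be a diffeomorphism of $\TT$ with $D\phi=\rho_*/\int_\TT\rho_*$, and
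let $g=\phi\circ h\circ\phi^{-1}$. Then $Dg\circ\phi=(\rho_*\circ h)\,Dh/\rho_*$,
so $Dg>1$ outside $\phi(\Par(h))=\Par(g)$.

Continuous functions of bounded variation on $\TT$ form an algebra which is
preserved by precomposition with coverings. So $\rho_*$ belongs to it, and
$\phi$ and $g$ are $C^{1+\BV}$. If $h$ is $C^{r+\epsilon}$, then $\rho_*$ is
$C^{r-1+\epsilon}$ and $\phi$ is $C^{r+\epsilon}$. If $h$ is real analytic, so
are $\rho_*$ and $\phi$.
\end{proof}

In the proof of Theorem~\ref{metric}, bounded variation enters only through the
next lemma. For $h\in\F_d^{1+\BV}$ we put
\[
C=\exp\Var(\log Dh,\TT)\in[1,\infty).
\]

\begin{lemma}\label{dist}
Let $I_1,\dots,I_k$ be pairwise disjoint open arcs, and let
$y_i,z_i\in\overline{I_i}$. Then $\prod_i Dh(y_i)\le C\prod_i Dh(z_i)$.
\end{lemma}

\begin{proof}
We have $\sum_i|\log Dh(y_i)-\log Dh(z_i)|\le\Var(\log Dh,\TT)$.
\end{proof}

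\subsection{Proof of Theorem~\ref{metric}}

We deduce the theorem from the following proposition, which is proved in
Section~\ref{sec:expansion}.

\begin{prop}\label{expansion}
Let $h\in\T_d^*$.
\begin{enumerate}
\item[(a)] The set $P=\Par(h)$ is finite.
\item[(b)] Let $U\supset P$ be open and let $K>0$. For all sufficiently large
$n$, we have $Dh^n(x)\ge K$ at every point $x$ with $h^n(x)\notin U$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{metric}]
If $P=\emptyset$, take $\rho=1$ and apply (b) with $U=\emptyset$. Otherwise,
since it suffices to prove the theorem for an iterate, assume that $h$ fixes
each point of $P$. The function
\[
q(x)=\prod_{p\in P}\sin^2\pi(x-p)
\]
vanishes exactly on $P$, where it has nondegenerate minima. By \eqref{weak}, a
point $x$ close to $p\in P$ lies between $p$ and $h(x)$. So there is an open set
$U\supset P$ such that
\begin{equation}\label{local}
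q\circ h\ge q\ \text{ on }U,\qquad Dh>1\ \text{ on }U\setminus P.
\end{equation}
Note that $Dh=1$ on $P$. For a constant $M>0$, define
\begin{equation}\label{rho}
\rho(x)=\psi(Mq(x)),\qquad \psi(t)=\frac{1+t}{1+t^2}.
\end{equation}
This is a real analytic function. We shall use that $0<\psi<2$ on $[0,\infty)$,
that $\psi$ increases on $[0,1/3]$ from the value $\psi(0)=1$, and that
$\psi(t)\to0$ as $t\to\infty$.

Fix $M$ so large that
\begin{equation}\label{exit}
Dh^{k+1}(x)>\rho(x)\qquad\text{whenever }k\ge0\text{ and }h^k(x)\notin U.
\end{equation}
To see that this is possible, note that $Dh^{k+1}(x)\ge Dh^k(x)\min Dh$. By (b)
this is at least $2$ for all but finitely many $k$, which gives \eqref{exit} for
those $k$ and every $M$. For each remaining $k$, the compact set
$h^{-k}(\TT\setminus U)$ is disjoint from $P$, so $\rho\to0$ uniformly on it as
$M\to\infty$.

Now let $W=\{Mq<1/3\}$, an open set containing $P$. By (b) there is $N\ge1$ such
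that $Dh^N(x)\ge2/\min\rho$ whenever $h^N(x)\notin W$. Let $x\notin P$ and
$y=h^N(x)$. We check \eqref{goal}.

\emph{Case 1: $y\notin W$.} Then $\rho(y)\,Dh^N(x)\ge2>\rho(x)$.

\emph{Case 2: $y\in W$, and $h^k(x)\in U$ for all $0\le k<N$.} By \eqref{local}
we have $Dh^N(x)>1$ and $Mq(x)\le Mq(y)<1/3$. The latter gives
$\rho(y)\ge\rho(x)$.

\emph{Case 3: $y\in W$, and $h^k(x)\notin U$ for some $0\le k<N$.} Take the
largest such $k$. Since $\rho\ge1$ on $W$ and $Dh\ge1$ on $U$, \eqref{exit} gives
\[
\rho(y)\,Dh^N(x)\ge Dh^{k+1}(x)>\rho(x).\qedhere
\]
\end{proof}

\subsection{Expansion away from the parabolic points}\label{sec:expansion}

It remains to prove Proposition~\ref{expansion}. The first three lemmas hold for
every $h\in\F_d^{1+\BV}$.

A \emph{gap} of a nonempty finite set $Q\subset\TT$ is a component of
$\TT\setminus Q$. For an open arc $B$ and $k\ge1$, let
\[
E_k(B)=\{x\in\TT: h^k(x)\in B,\ h^j(x)\notin B\text{ for }0<j<k\}.
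\]
For fixed $B$ these Borel sets are pairwise disjoint. Therefore
\begin{equation}\label{decay}
|E_k(B)|\to0\quad\text{as }k\to\infty.
\end{equation}

\begin{lemma}\label{entry}
Let $A$ be a gap of a finite set $Q$ with $h(Q)\subset Q$. Let $x\in E_k(A)$,
and let $J$ be the component of $h^{-k}(A)$ containing $x$. Then
$J\subset E_k(A)$, and $J\subset A$ if $x\in A$. Moreover, for all
$y,z\in\overline J$ and every open arc $B\subset A$,
\[
Dh^k(y)\le C\,Dh^k(z)\qquad\text{and}\qquad |B|\le C\,Dh^k(z)\,|E_k(B)|.
\]
\end{lemma}

\begin{proof}
Since $h^k$ is a covering, it maps $J$ diffeomorphically onto $A$. The arcs
$h^j(J)$, $0\le j<k$, avoid $Q$ because $h(Q)\subset Q$. So each of them is
contained in $A$ or disjoint from $A$, which gives the two inclusions. These
arcs are pairwise disjoint, because $h^j(J)\subset E_{k-j}(A)$, and
Lemma~\ref{dist} gives the first inequality. The second follows by integrating
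the first over $y\in J\cap h^{-k}(B)$, which is a subset of $E_k(B)$.
\end{proof}

The next lemma is an analogue in higher degree of the classical bound on the
multipliers of a circle diffeomorphism (see e.g.\ \cite[Lemma~13]{BG}).
A diffeomorphism permutes the gaps of a periodic orbit, whereas a covering adds
a total length of $d-1$ to them.

\begin{lemma}\label{gap}
A periodic orbit $O$ of multiplier $\lambda$ has a gap of length at least
$(d-1)/(C\lambda)$.
\end{lemma}

\begin{proof}
For $p\in O$, let $A_p$ be the gap of $O$ with left endpoint $p$, and let
$\ell_p=|A_p|$. Lifted to $\R$, the image of $A_p$ is an interval which starts
at a lift of $h(p)$ and ends at a later lift of a point of $O$. Thus
\[
\int_{A_p}Dh=\ell_{h(p)}+e_p\qquad\text{with }e_p\ge0.
\]
Summing over $p$ gives $\sum_p e_p=d-1$. By the mean value theorem,
$(\ell_{h(p)}+e_p)/\ell_p$ is a value of $Dh$ on $A_p$. We apply
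Lemma~\ref{dist} to the arcs $A_p$ and use that $h$ permutes $O$:
\[
C\lambda=C\prod_{p\in O}Dh(p)
\ge\prod_{p\in O}\frac{\ell_{h(p)}+e_p}{\ell_p}
=\prod_{p\in O}\Bigl(1+\frac{e_p}{\ell_{h(p)}}\Bigr)
\ge\frac{d-1}{\max_p\ell_p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{periods}
For each $K>0$, the periodic orbits of multiplier at most $K$ have bounded
periods.
\end{lemma}

\begin{proof}
Choose a finite family of nonempty open arcs such that every arc of length at
least $1/(CK)$ contains one of them. Consider an orbit of period $s$ and
multiplier at most $K$. By Lemma~\ref{gap}, one of its gaps $A_p$ contains an
arc $B$ of the family. The points just to the right of $p$ visit
$A_{h(p)},\dots,A_{h^{s-1}(p)},A_p$ in turn, so they lie in $E_s(A_p)$.
Lemma~\ref{entry} therefore applies with $z=p$, and gives
$|E_s(B)|\ge|B|/(CK)$. By \eqref{decay}, each arc of the family satisfies this
for only finitely many $s$.
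\end{proof}

From now on $h\in\T_d^*$.

\begin{lemma}\label{preimages}
Each iterate of $h$ has finitely many fixed points. For every $a\in\TT$, the set
$\bigcup_m h^{-m}(a)$ accumulates at each periodic point from both sides.
\end{lemma}

\begin{proof}
Suppose that $h^k(p)=p$, and let $F:\R\to\R$ be the lift of $h^k$ which fixes a
lift $\tilde p$ of $p$. By \eqref{weak}, $F(x)-x$ is strictly increasing near
each of its zeros. So the fixed points of $h^k$ are isolated, and hence finite
in number. Also $F(x)-x$ cannot have two consecutive zeros, since it would take
both signs between them. Thus it has the sign of $x-\tilde p$, and
$F^{-n}(x)\to\tilde p$ strictly monotonically for every $x\ne\tilde p$. Apply
this to a lift of $a$ on each side of $\tilde p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expansion}]
(a). Let $S$ be the set of periodic points of multiplier at most $C$. It
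contains $P$, and it is finite by Lemmas~\ref{periods} and~\ref{preimages}.

(b). We may take the neighborhoods $U_p$ in \eqref{weak} to be arcs, with
$U_p\subset U$ for $p\in P$. Since $d\ge2$, the map $h$ has a fixed point $a$.
The finite sets $h^{-m}(a)$ are forward invariant and increase with $m$. By
Lemma~\ref{preimages} one of them, say $Q$, meets $U_p$ on both sides of $p$ for
every $p\in S$. Each gap $A$ of $Q$ then satisfies
\begin{equation}\label{small}
\overline A\subset U_p\qquad\text{for all }p\in S\cap\overline A.
\end{equation}
In particular, $\TT\setminus U$ is covered by the closures of the finitely many
gaps $A$ with $\overline A\cap P=\emptyset$. Fix such a gap. Since $h^{-n}(A)$
is dense in $h^{-n}(\overline A)$, it suffices to show that the infimum of
$Dh^n$ on $h^{-n}(A)$ tends to infinity.

\emph{First entries.} Lemma~\ref{entry} with $B=A$ gives
\begin{equation}\label{long}
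Dh^k(x)\ge\frac{|A|}{C\,|E_k(A)|}\ge\frac{|A|}{C}\qquad\text{for }x\in E_k(A),
\end{equation}
and the middle term tends to infinity with $k$, by \eqref{decay}.

\emph{First returns.} We claim that there is $\theta>1$ such that
\begin{equation}\label{return}
Dh^k(x)\ge\theta\qquad\text{for all }k\ge1\text{ and }x\in A\cap E_k(A).
\end{equation}
By \eqref{long}, only finitely many $k$ need to be considered, and for these
Lemma~\ref{entry} provides finitely many arcs $J\subset A\cap E_k(A)$ covering
the points in question. So it is enough to show that $Dh^k>1$ on each
$\overline J$.

Since $h^k$ maps $J$ diffeomorphically onto $A\supset J$, it has a fixed point
$p\in\overline J$. The period $s$ of $p$ is at most $k$. As $h^s$ fixes $p$ and
preserves orientation, it sends the points of $J$ close to $p$ into
$J\subset A$. These points belong to $E_k(A)$, so $s=k$. If $p\notin S$, then
Lemma~\ref{entry} gives $Dh^k\ge\lambda(p)/C>1$ on $\overline J$. If $p\in S$,
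then $Dh^k>1$ on $\overline J\setminus\{p\}$ by \eqref{weak} and \eqref{small},
and $Dh^k(p)>1$ because $p\notin P$. This proves \eqref{return}.

\emph{Conclusion.} Suppose that $h^n(x)\in A$ and $Dh^n(x)\le K$, with $n\ge1$.
Cut the orbit at its visits to $A$ to write
\[
Dh^n(x)=\prod_{i=1}^{r}Dh^{k_i}(x_i),\qquad n=k_1+\dots+k_r,
\]
where $x_i\in E_{k_i}(A)$ for all $i$, and $x_i\in A$ for $i\ge2$. The first
factor is at least $|A|/C$, and the others are at least $\theta$. Hence
$\theta^{r-1}\le CK/|A|$, which bounds $r$. Likewise each factor is at most
$CK/|A|$, which bounds each $k_i$ by \eqref{long}. So $n$ is bounded
independently of $x$, as required.
\end{proof}

\end{document}
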